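\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{sublemma}[thm]{Sublemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Coxeter groups whose standard language is biautomatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Munro, Osajda and Przytycki proved that the standard language of a Coxeter group $W$ is a biautomatic structure if $W$ is $2$-dimensional, but not if $W=\wt A_3$. We treat groups of any dimension, assuming that each infinite irreducible parabolic subgroup with infinite centraliser is right-angled or Euclidean. We prove that the standard language is then biautomatic if and only if every Euclidean parabolic subgroup has type $\wt A_2,\wt C_2,\wt G_2,\wt B_3,\wt A_4,\wt D_4$ or $\wt E_8$. We show that the assumption cannot be removed. We also prove that a sequential variant of the language, given by Reading's sorting words, is biautomatic for every Coxeter group.
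\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $W$ is a \emph{Coxeter group}, with a finite set $S$ of generating involutions, and $m_{st}$ is the order of $st$. The \emph{diagram} of $W$ is the graph on $S$ in which $s,t$ are neighbours when $m_{st}\geq 3$, and $W$ is \emph{irreducible} if the diagram is connected. For $J\subseteq S$ we write $W_J=\langle J\rangle$, and $J^\perp$ is the set of $s\in S\setminus J$ commuting with $J$. Conjugates of the groups $W_J$ are \emph{parabolic}. We call $W$ \emph{right-angled} if $m_{st}\in\{2,\infty\}$ for all $s\neq t$, and \emph{$n$-dimensional} if $W_J$ is infinite whenever $|J|>n$. By \emph{Euclidean} we always mean irreducible affine of rank at least $3$. A \emph{Euclidean subgroup} of $W$ is a conjugate of a Euclidean $W_J$.

Let $\ell$ be the word length and $d(x,y)=\ell(x^{-1}y)$ the word metric. For a word $v$ over $S$, let $v(i)\in W$ be the product of its first $i$ letters, or of all its letters if there are fewer than $i$. A regular language over $S$ is \emph{biautomatic} (compare \cite[Lem~2.5.5]{E}) if the following hold for some constant $C$.
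\begin{enumerate}[(i)]
\item Every element of $W$ is represented by a finite nonzero number of its words.
\item If its words $v,v'$ represent $g,gs$, with $s\in S$, then $d(v(i),v'(i))\leq C$ for all $i$.
\item If its words $v,v'$ represent $g,sg$, with $s\in S$, then $d(sv(i),v'(i))\leq C$ for all $i$.
\end{enumerate}

The \emph{descent set} $T(g)=\{s\in S:\ell(gs)<\ell(g)\}$ generates a finite group. We write $w_T$ for the longest element of a finite $W_T$, and set $w(g)=w_{T(g)}$ and $\Pi(g)=gw(g)$. The \emph{standard language} of \cite{MOP} consists of the words obtained from the factorisations
$$g=\cdots w(\Pi^2 g)\,w(\Pi g)\,w(g)$$
by spelling each term with a reduced word. This factorisation is also known as the Brieskorn, or greedy, normal form, and $\Pi$ is the pop-stack-sorting operator of \cite{D}. The standard language satisfies (i), and it is always regular \cite[Thm~1.3]{MOP}; see also \cite{Sc}.

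\begin{question}
\label{q}
For which Coxeter groups is the standard language biautomatic?
\end{question}

It is known to be biautomatic for hyperbolic groups \cite{E}, for right-angled groups, where it gives the normal cube paths (see \cite{NR}), and for $2$-dimensional groups \cite[Thm~1.1]{MOP}. It is not biautomatic for $\wt A_3$ \cite[Thm~1.4]{MOP}. Osajda and Przytycki \cite{OP} subsequently found a different language, the voracious one, which is biautomatic for every Coxeter group. Their method was extended in \cite{DS} and \cite{KP}. Thus the existence of some biautomatic language is settled, but these results do not address Question~\ref{q}.

We call $W_J$ a \emph{factor} of $W$ if it is irreducible and both $W_J$ and $W_{J^\perp}$ are infinite. Our main theorem is:

\begin{thm}
\label{thm:main}
Let $W$ be a Coxeter group each of whose factors is right-angled or Euclidean. The standard language of $W$ is biautomatic if and only if each Euclidean subgroup of $W$ has one of the types
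\begin{equation*}
\wt A_2,\quad \wt C_2,\quad \wt G_2,\quad \wt B_3,\quad \wt A_4,\quad \wt D_4,\quad \wt E_8.\tag{$*$}
\end{equation*}
The `only if' part holds for all Coxeter groups.
\end{thm}

In a $2$-dimensional group, factors have $m_{st}=\infty$ for all $s\neq t$, and Euclidean subgroups have rank $3$. So Theorem~\ref{thm:main} contains both theorems of \cite{MOP} on Question~\ref{q}, as well as the hyperbolic and right-angled cases. In a relatively hyperbolic group, a product $W_J\times W_{J^\perp}$ of infinite groups is conjugate into a peripheral subgroup. This gives:

\begin{cor}
Let $W$ be hyperbolic relative to virtually abelian subgroups. Its standard language is biautomatic if and only if all its Euclidean subgroups are listed in $(*)$. In particular, exactly seven Euclidean groups have biautomatic standard language.
\end{cor}

All obstructions disappear if the descents are removed one at a time. For $s\in S$, let $\pi_s(g)$ be the shorter of $g$ and $gs$. Fix an ordering $s_1,\ldots,s_n$ of $S$. Applying $\pi_{s_1},\ldots,\pi_{s_n},\pi_{s_1},\ldots$ in turn moves $g$ to the identity along a geodesic, which determines a reduced word for $g$. These words form the \emph{sorting language}. Read backwards, they are the $c$-sorting words of Reading \cite{Re}, for $c=s_1\cdots s_n$.

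\begin{thm}
\label{thm:sorting}
For every Coxeter group and every ordering of $S$, the sorting language is biautomatic.
\end{thm}

The proof is short and independent of \cite{OP}, and it supplies a tool for Theorem~\ref{thm:main}.

One would like to drop the assumption on factors in Theorem~\ref{thm:main}, or at least to reduce Question~\ref{q} to Euclidean groups and products. Neither is possible.

\begin{thm}
\label{thm:sharp}
\begin{enumerate}[(a)]
\item Let $W'$ be the reflection group of a quadrilateral with consecutive angles $\frac{\pi}{m_1},\ldots,\frac{\pi}{m_4}$, where all $m_i$ are even. The standard language of $W'\times D_\infty$ is biautomatic if and only if $m_1+m_3=m_2+m_4$.
\item There is a Coxeter group $W$ whose standard language is not biautomatic, although it is biautomatic for each subgroup $W_I\times W_{I'}$ with $I'\subseteq I^\perp$ and $W_I,W_{I'}$ infinite.
\end{enumerate}
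The groups $W'\times D_\infty$ and $W$ are $3$-dimensional and have no Euclidean subgroups.
\end{thm}

We do not have a complete answer to Question~\ref{q} for groups with arbitrary factors. By Theorem~\ref{thm:sharp}, such an answer must involve linear relations among the~$m_{st}$.

\medskip

\noindent\textbf{Organisation.} Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:left} deduces (iii) from (ii). Theorem~\ref{thm:sorting} is proved in Section~\ref{sec:sorting}. Sections~\ref{sec:eucl} and~\ref{sec:e8} treat the Euclidean groups. In Section~\ref{sec:right} we reduce Theorem~\ref{thm:main} to that case, and in Section~\ref{sec:products} we prove Theorem~\ref{thm:sharp}.

\section{Preliminaries}
\label{sec:prel}

Facts about Coxeter groups quoted without reference can be found in \cite{BB} and~\cite{R}. A \emph{wall} is the fixed set of a reflection in the Cayley graph. We identify walls with their reflections, so that a wall may lie in a subgroup, or commute with another wall. Two walls \emph{cross} if all four intersections of their sides contain vertices. Equivalently, they are distinct and generate a finite group.

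Let $N(x)$ be the set of walls separating $x$ from the identity $\id$. Write $x\preceq y$ if $N(x)\subseteq N(y)$, that is, if $x$ lies on a geodesic from $\id$ to $y$. Set
$$E(x,y)=N(x)\setminus N(y),\qquad e(x,y)=|E(x,y)|=\tfrac12\big(d(x,y)+\ell(x)-\ell(y)\big).$$

\begin{rem}
\label{rem:cross}
If $x,y\preceq g$, then each wall of $E(x,y)$ crosses each wall of $E(y,x)$. Indeed, the four intersections contain $\id,x,y,g$.
\end{rem}

For distinct walls we write $H<H'$ if every $N(x)$ containing $H'$ contains $H$. A \emph{chain} is a finite totally ordered set of walls. Distinct walls of $N(g)$ either cross or are comparable. There is a bound $M$ on the size of a set of pairwise crossing walls \cite[Lem~3]{NR}. Hence any $n$ walls of $N(g)$ include a chain of size at least $n/M$.

Let $K$ be the maximum of $\ell(w_T)$ over the finite $W_T$. The set $E(x,\Pi x)$ consists of at most $K$ pairwise crossing walls. It contains every wall of $N(x)$ that is \emph{adjacent} to $x$, that is, passes through an edge at $x$.

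A coset $R=wW_J$ is a \emph{residue}. A wall separates two elements of $R$ exactly when it lies in $wW_Jw^{-1}$. Each $x\in W$ has a unique nearest element in $R$, its \emph{projection}, and the walls between $x$ and its projection are those separating $x$ from all of $R$.

We use the Parallel Wall Theorem in the following form.

\begin{thm}[{\cite[Thm~2.8]{BH}}]
\label{thm:parallel}
There is $Q=Q(W)\geq 1$ such that $d(x,rx)\leq Q$ whenever no wall separates $x\in W$ from the wall of the reflection $r$.
\end{thm}

Roots are unit vectors in the geometric representation of $W$. For a root $\alpha$ and $x\in W$, let $\alpha(x)$ be the sum of the coefficients of $x^{-1}\alpha$ in the basis of simple roots. This is linear in $\alpha$, and its sign tells on which side of the wall of $\alpha$ the element $x$ lies.

\begin{defin}
$W$ is \emph{synchronous} if there is $C$ with $d(\Pi^kx,\Pi^ky)\leq C\,d(x,y)$ for all $x,y\in W$ and $k\geq 0$. It suffices to check this for $d(x,y)=1$.
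\end{defin}

\begin{lemma}
\label{lem:criterion}
The standard language satisfies (ii) if and only if $\min\{e(x,y),e(y,x)\}$ is bounded over all $x=\Pi^i(g)$, $y=\Pi^j(gs)$ with $g\in W$, $s\in S$ and $i,j\geq0$. In particular, it satisfies (ii) if $W$ is synchronous.
\end{lemma}

\begin{proof}
Let $v,v'$ be standard words for $g,gs$. Suppose that (ii) holds and, say, $l=\ell(x)\leq\ell(y)$. Then $x=v(l)$ and $v'(l)\preceq y$, so $e(x,y)\leq e(v(l),v'(l))\leq C$. Conversely, for any $l$ the elements $v(l),v'(l)$ are within $K$ of some $x,y$ as in the statement, and their lengths differ by at most $1$. Hence
$$d(v(l),v'(l))\leq 2\min\{e(x,y),e(y,x)\}+4K+1.$$
For the last assertion, if $i\geq j$ then $e(x,y)\leq d(\Pi^i(g),\Pi^i(gs))$, and the case $i\leq j$ is symmetric.
\end{proof}

\section{$g$ and $sg$}
\label{sec:left}

\begin{lemma}
\label{lem:left}
If the standard language of a Coxeter group satisfies (ii), then it satisfies (iii), and so it is biautomatic.
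\end{lemma}

We first record two observations.

\begin{sublemma}
\label{sub}
Let $s\in S$ and $\ell(sh)>\ell(h)$.
\begin{enumerate}[(a)]
\item $T(sh)=T(h)\cup\{t\in S:sh=ht\}$.
\item If $sh=ht$ with $t\in S$, then $d(p,sp)\leq Q$ for all $p\preceq h$.
\end{enumerate}
\end{sublemma}

\begin{proof}
Part (a) follows from $N(sh)=\{s\}\cup sN(h)$. In (b), a wall separating $p$ from the wall of $s$ would separate $p$ from both $\id$ and $h$. This is impossible, so Theorem~\ref{thm:parallel} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:left}]
We adapt the argument of \cite[Lem~5.3]{OP}. Let $v,v'$ be standard words for $g,sg$. By symmetry, assume $\ell(sg)>\ell(g)$. Let $k$ be minimal such that $h=\Pi^k(g)$ satisfies $sh=ht$ for some $t\in S$. By Sublemma~\ref{sub}(a), we have $\Pi^j(sg)=s\Pi^j(g)$ for $j\leq k$. Thus for $i>\ell(h)$ the elements $sv(i-1),v'(i)$ lie in a common finite residue, and $d(sv(i),v'(i))\leq K+1$. The words $v,v'$ begin with standard words for $h,ht$. So for $i\leq\ell(h)$, part (ii) and Sublemma~\ref{sub}(b) give $d(sv(i),v'(i))\leq Q+C$.
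\end{proof}

\section{Sorting language}
\label{sec:sorting}

Elements that are adjacent in the Bruhat order can be far apart in the Cayley graph. The key point is that this does not happen below a common element of $W$.

\begin{lemma}
\label{lem:cover}
Let $x,y\preceq g$, where $\ell(x)=\ell(y)-1$ and $x=ry$ for a reflection $r$. Then $d(x,y)\leq Q$.
\end{lemma}

\begin{proof}
We have $r\in E(y,x)$. Let $\alpha$ be the root of $r$ with $\alpha(y)>0>\alpha(\id)$. Let $H\neq r$ be a wall separating $x$ from $y$, and let $\beta$ be its root with $\beta(y)>0>\beta(x)$. The root $\beta'=-r\beta$ of the reflected wall $rH$ also satisfies $\beta'(y)>0>\beta'(x)$. The vector $\beta+\beta'$ is a multiple of $\alpha$, and evaluating at $y$ shows that it is a positive multiple. Hence $rH\neq H$, and one of $\beta(\id),\beta'(\id)$ is negative. So at least one of $H,rH$ lies in $E(y,x)$.

Since $e(y,x)-e(x,y)=1$, every such pair $\{H,rH\}$ must also have a member in $E(x,y)$. By Remark~\ref{rem:cross} that member crosses $r$, and therefore so does $H$. A wall separating $y$ from the wall $r$ would separate $y$ from $x$ without crossing $r$. So there is no such wall, and Theorem~\ref{thm:parallel} applies.
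\end{proof}

Let $\leq_g$ be the partial order on $\{x:x\preceq g\}$ generated by declaring $x\leq_g y$ for the pairs in Lemma~\ref{lem:cover}. Note that $x\preceq y\preceq g$ implies $x\leq_g y$.

\begin{cor}
\label{cor:order}
If $x\leq_g y$, then $d(x,y)\leq Q(\ell(y)-\ell(x))$, and $\pi_s(x)\leq_g\pi_s(y)$ for all $s\in S$.
\end{cor}

\begin{proof}
It suffices to treat $x,y$ as in Lemma~\ref{lem:cover}, which gives the first assertion. If $s\notin T(y)$, then $\pi_s(x)\preceq x\leq_g y=\pi_s(y)$. If $s\in T(x)\cap T(y)$, then $xs,ys$ is again a pair as in Lemma~\ref{lem:cover}. If $s\in T(y)\setminus T(x)$, then $x\leq ys$ in the Bruhat order by the lifting property \cite[Prop~2.2.7]{BB}, and comparing lengths gives $x=ys$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sorting}]
Part (i) is clear. By \cite{BH} (see also \cite[\S4.8]{BB}), the reduced words are accepted by a deterministic finite automaton. Its state after reading a reduced word determines the descent set of that word. A reduced word $t_1\cdots t_m$ is in the sorting language exactly when each $t_i$ is the first element of $T(t_1\cdots t_i)$ following $t_{i+1}$ in the cyclic order on $S$, where $t_{m+1}=s_n$. This can be checked by remembering the state and the last letter, so the language is regular.

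For (ii), let $s\in T(g)$ and $\pi=\pi_{s_n}\circ\cdots\circ\pi_{s_1}$. Each $\pi_t$ preserves $\leq_g$ and satisfies $\pi_t(x)\leq_g x$. Hence $\pi(g)\leq_g\pi_s(g)=gs\leq_g g$, and so
$$\pi^{k+1}(g)\leq_g\pi^k(gs)\leq_g\pi^k(g)\quad\text{for all }k.$$
The lengths of the outer terms differ by at most $n$, so $d(\pi^k(gs),\pi^k(g))\leq Qn$. Given $i\leq\ell(g)$, choose $k$ with $\ell(\pi^{k+1}(g))\leq i\leq\ell(\pi^k(g))$. Then $v(i),v'(i)$ are within $n$ of $\pi^k(g),\pi^k(gs)$, respectively. This proves (ii) with $C=(Q+2)n$.

For (iii), let $\ell(sg)>\ell(g)$ and $h\preceq g$. By Sublemma~\ref{sub}(a), we have $\pi_t(sh)=s\pi_t(h)$ unless $sh=ht$, in which case $\pi_t(sh)=h=\pi_t(h)$. So the words for $g,sg$ have the form $v=v_1v_2$ and $v'=v_1tv_2$, where $v_1$ represents an element $h$ with $sh=ht$. For $i\leq\ell(h)$ we have $d(sv(i),v'(i))\leq Q$ by Sublemma~\ref{sub}(b). For $i>\ell(h)$ we have $v'(i)=sv(i-1)$.
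\end{proof}

A subset of $S$ is \emph{commutative} if its elements pairwise commute. The order $\leq_g$ also controls $\Pi$ as long as the descent sets are commutative. For finite groups, commutative descent sets were exploited in a similar way in \cite{D}.

\begin{lemma}
\label{lem:comm}
Let $x,y\preceq g$, and suppose that $T(\Pi^ix)$ and $T(\Pi^iy)$ are commutative for $0\leq i<k$. Then $d(\Pi^kx,\Pi^ky)\leq(2Q+1)K\,d(x,y)$.
\end{lemma}

\begin{proof}
For commutative $T$, let $\pi_T$ be the composition of the $\pi_s$ with $s\in T$. We have $\pi_T(z)\in zW_{T(z)}$, and hence $\Pi z\preceq\pi_T(z)$. So $z\leq_g z'$ implies $\Pi z\leq_g\pi_T(z')$.

Let $a=d(x,y)$. All vertices of a geodesic from $x$ to $y$ are $\preceq g$. Apply the implication successively with $T=\{s\}$ for the labels $s$ of its edges. As $\pi_s(z')\preceq z's$, we obtain $\Pi^ax\leq_g y$. Next apply it with $T=T(\Pi^iy)$ for $i<k$, to obtain $\Pi^{a+k}x\leq_g\Pi^ky$. Symmetrically, $\Pi^{a+k}y\leq_g\Pi^kx$. Therefore
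$$\ell(\Pi^ky)\leq\ell(\Pi^{a+k}y)+aK\leq\ell(\Pi^kx)+aK\leq\ell(\Pi^{a+k}x)+2aK.$$
By Corollary~\ref{cor:order}, we get $d(\Pi^{a+k}x,\Pi^ky)\leq2aKQ$, and the lemma follows.
\end{proof}

\section{Euclidean groups}
\label{sec:eucl}

This section and the next are devoted to:

\begin{prop}
\label{prop:eucl}
The groups listed in $(*)$ are synchronous. For every other Euclidean group, the standard language fails (ii).
\end{prop}

In these two sections $W$ is Euclidean. We identify its elements with alcoves in a Euclidean space and its walls with hyperplanes. Let $\bar x\in\overline W$ be the linear part of $x\in W$. Roots are now taken from the finite root system $\Phi$ of $\overline W$. Let $\alpha_s\in\Phi$, for $s\in S$, be the outward normals of the alcove $\id$, so that $x$ has outward normals $\bar x\alpha_s$. Up to scaling, their only linear relation is $\sum n_s\alpha_s=0$, where the positive integers $n_s$ are the usual \emph{marks}.

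Let $\Sigma(x)$ be the set of $\alpha\in\Phi$ that are normal to some wall of $N(x)$ and point to its side containing $\id$. This set does not contain opposite roots, and
$$T(x)=\{s\in S:\bar x\alpha_s\in\Sigma(x)\}.$$

We now move $\id$ to infinity in the direction of a vector $u$. A \emph{$u$-orbit} is a sequence $(x_k)$ in $W$ with $x_{k+1}=x_kw_{T_k}$, where
$$u_k=\bar x_k^{-1}u,\qquad T_k=\{s\in S:\langle\alpha_s,u_k\rangle>0\}\neq S.$$
It is \emph{commutative} if all $T_k$ are. It is \emph{periodic} if $(\bar x_k)$ is periodic, say with period $p$. In that case we let $k$ range over $\Z$, and $x_{k+p}=\tau x_k$ for a translation $\tau$. The vector of $\tau$ divided by $p$ is the \emph{drift}. The element $\bar w_T$ permutes the $\alpha_s$ with $s\in T$ and changes their signs, and it fixes the $\alpha_s$ with $s\in T^\perp$. Hence:
\begin{equation*}
T_k\cap T_{k-1}=\emptyset,\text{ and each element of $T_k$ has a neighbour in $T_{k-1}$.}\tag{$\dagger$}
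\end{equation*}
In particular, $T_k$ never contains both a leaf of the diagram and its neighbour.

\begin{lemma}
\label{lem:drift}
Suppose that for each $u$, any two periodic $u$-orbits are both commutative or have the same drift. Then $W$ is synchronous.
\end{lemma}

\begin{proof}
Let $s\in T(g)$, $x_k=\Pi^k(g)$ and $y_k=\Pi^k(gs)$. The sets $\Sigma(x_k),\Sigma(y_k)$ decrease with $k$, so the indices split into at most $2|\Phi|+1$ intervals on which both are constant. The distance $d(x_k,y_k)$ changes by at most $2K$ at each step. So it suffices to bound it on such an interval in terms of its value at the left end.

Let $\Sigma,\Sigma'$ be the two constant sets. On the interval, $\bar x_k$ determines $T(x_k)$ and $\bar x_{k+1}$, and likewise for $y_k$. After discarding the first $|\overline W|$ indices, we thus have $x_{k+p}=\tau x_k$ and $y_{k+p}=\tau'y_k$, where $1\leq p\leq|\overline W|^2$ and $\tau,\tau'$ are translations by vectors $p\nu,p\nu'$. Let $D$ be the distance at the new left end $l$. We can assume that the interval contains $l+(D+1)p$ and $l+2p$, since otherwise it is short.

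If $\langle\alpha,\nu\rangle>0$, then in each period the sequence $x_k$ passes through a wall normal to $\alpha$, in the direction of $\alpha$. So $N(x_l)$ contains more than $D$ such walls, and one of them lies in $N(y_l)$. Thus $\alpha\in\Sigma\cap\Sigma'$. The same holds if $\langle\alpha,\nu'\rangle>0$.

Let $u=\nu+\nu'$ and $\alpha=\bar x_k\alpha_t$. If $t\notin T(x_k)$, then $\alpha\notin\Sigma$, so $\langle\alpha,u\rangle\leq0$. If $t\in T(x_k)$, then the wall between $x_k$ and $x_kt$ separates $x_k$ from $\tau x_k$, so $\langle\alpha,\nu\rangle>0$. Moreover $-\alpha\notin\Sigma$, so $\langle\alpha,\nu'\rangle\geq0$, and hence $\langle\alpha,u\rangle>0$. Consequently, on our interval $(x_k)$ agrees with a periodic $u$-orbit, and by symmetry so does $(y_k)$. If both are commutative, we apply Lemma~\ref{lem:comm}. Otherwise $\tau=\tau'$, and the distance is at most $D+2Kp$.
\end{proof}

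\begin{lemma}
\label{lem:A}
The groups $\wt A_2$ and $\wt A_4$ satisfy the hypothesis of Lemma~\ref{lem:drift}.
\end{lemma}

\begin{proof}
For $\wt A_{n-1}$ we have $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, with $i\in\Z/n$. View the coordinates of $u_k$ as the letters of a cyclic word. Then $T_k$ is its set of strict descents, and $u_{k+1}$ arises by reversing each maximal strictly decreasing run. The description of $W$ by affine permutations shows that the coordinates of the drift are a fixed multiple of the mean velocities with which the corresponding letters of $u$ move around the cycle.

Suppose that some periodic $u$-orbit is not commutative, so that some $u_k$ has a decreasing run of length at least $3$. We show that then all periodic $u$-orbits have the same drift. If $n=3$, the letters are distinct, and every $u$-orbit alternates between their two cyclic orders. This determines the velocities.

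Let $n=5$. By $(\dagger)$, runs have length at most $3$. So in a non-commutative periodic orbit some $u_k$ is a word $abcde$ with $a>b>c$. By $(\dagger)$, the set $T_{k-1}$ consists exactly of the positions between $c,d$ and between $e,a$. Thus $u_{k-1}=ebdca$ and $e\leq b\leq d$. In particular, $b$ is the median of the letters of $u$. Replace each letter by $3$, $2$ or $1$ according to whether it is above, equal to or below the median, and call the result the \emph{pattern}. The pattern of $u_k$ is $32131$, $32121$, $32132$ or $32122$, and which one it is depends only on $u$. Reversing words and negating letters exchanges the second and third cases, so we omit the third. Under reversal of runs, the other cyclic words evolve as follows:
\begin{gather*}
32131\to31312\to32131,\qquad 32121\to31212\to31221\to32121,\\
32122\to32212\to31222\to32221\to32122.
\end{gather*}
None of these cyclic words contains $33$ or $11$. So by induction each later $u_j$ has the same descents as its pattern, and the patterns follow the displayed cycle. Letters with the same symbol never pass one another. Hence they share a mean velocity, which is determined by the cycle. Thus all non-commutative periodic $u$-orbits have the same drift.

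It remains to exclude a commutative $u$-orbit. Its patterns would also evolve by reversal of runs, since exchanging two letters with the same symbol does not affect the pattern. They would never contain $321$. But each displayed cycle has a word containing $321$. The other cyclic words with the same letters are $33211$ and $32112$, which contain $321$, and
$$33112,\ 31132,\ 33121\to31312,\qquad 32211\to31212,\qquad 31122\to31221,$$
which lead to the cycles. This is a contradiction.
\end{proof}

We turn to the negative results. Call a partition $S=A\sqcup B$ \emph{alternating} if each element has a neighbour in the other part, and the permutations of $A$ and $B$ induced by $w_A$ and $w_B$ preserve the marks. (Compare the admissible partitions of M\"uhlherr \cite{M}.) Its \emph{vector} is
$$\nu=\sum_{s\in A}n_s\alpha_s=-\sum_{s\in B}n_s\alpha_s.$$
The next lemma generalises the mechanism found for $\wt A_3$ in \cite{MOP}.

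\begin{lemma}
\label{lem:bad}
Suppose that two alternating partitions have vectors $\nu,\nu'$, and that no element of $\overline W\nu$ is proportional to $\nu'$. Then the standard language fails (ii).
\end{lemma}

\begin{proof}
The two expressions for $\nu$ show that $\langle\alpha_s,\nu\rangle$ is positive for $s\in A$ and negative for $s\in B$, and that $\bar w_A\nu=\bar w_B\nu=-\nu$. Fix an open Weyl chamber, and choose $x_0$ with $\mu=\bar x_0\nu$ in its closure. Then $x_0,\ x_0w_A,\ x_0w_Aw_B,\ldots$ is a periodic $\mu$-orbit $(x_k)$. No $\langle\bar x_k\alpha_s,\mu\rangle$ vanishes, so it is also a $u$-orbit for each $u$ in the open chamber. Define $(y_k)$ in the same way from $\nu'$.

Given $n$, let $t\in W$ be a translation by $-u$, with $u$ sufficiently deep in the chamber. For $k\leq n$ we then have $\Sigma(tx_k)=\Sigma(ty_k)=\{\alpha:\langle\alpha,u\rangle>0\}$, and so $tx_k=\Pi^k(tx_0)$ and $ty_k=\Pi^k(ty_0)$. In particular, both drifts are nonzero. A translation that is a power of $w_Aw_B$ is inverted by conjugation by $w_A$ and by $w_B$. Its vector therefore lies in the span of $\{\alpha_s\}_{s\in A}$ and in that of $\{\alpha_s\}_{s\in B}$, so it is a multiple of $\nu$. Hence the drifts are multiples of $\bar x_0\nu$ and $\bar y_0\nu'$, and they are not proportional.

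If (ii) held, then $tx_k$ would be within $C'=C\,d(x_0,y_0)+K$ of some $\Pi^j(ty_0)$. The least such $j$ satisfies $j\leq d(x_0,y_0)+Kk+C'$. Taking $n$ large compared to $k$, we see that each $x_k$ with $k\geq0$ is within $C'$ of some $y_j$. This is impossible for non-proportional drifts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eucl}]
In the diagrams of $\wt C_2,\wt G_2,\wt B_3,\wt D_4$ every edge contains a leaf, so all periodic orbits are commutative. For $\wt E_8$ this is Lemma~\ref{lem:e8} below. With Lemmas~\ref{lem:drift} and~\ref{lem:A}, the first assertion follows.

For the other types we apply Lemma~\ref{lem:bad}. In type $\wt A_{n-1}$ all marks are $1$. If $2k\leq n\leq4k$, cut the diagram into $2k$ arcs with one or two vertices each, and assign them alternately to $A$ and $B$. Then $\nu$ has exactly $2k$ nonzero coordinates, and this number is $\overline W$-invariant. For $n=4$ and $n\geq6$, we can take both $k=\lfloor n/2\rfloor$ and $k=\lfloor n/2\rfloor-1$.

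The remaining diagrams are trees, and we let $\nu$ be the vector of the bipartition. In types $\wt B_n$ $(n\geq4)$, $\wt C_n$ $(n\geq3)$ and $\wt D_n$ $(n\geq5)$, use the standard coordinates, and let $i=3,2,3$, respectively. The vector $\varepsilon_i$ occurs only in the roots $\varepsilon_{i-1}-\varepsilon_i$ and $\varepsilon_i-\varepsilon_{i+1}$ among the $\alpha_s$. The corresponding vertices have mark $2$ and are not leaves. So the partition in which they are the only neighbours in a common part is alternating. Its vector $\nu'$ has $i$-th coordinate $0$ instead of $\pm2$, and its other coordinates agree with those of $\nu$ up to sign. Again the numbers of nonzero coordinates differ.

In types $\wt F_4$ and $\wt E_7$, let $A'$ be the set of vertices of mark $2$. In type $\wt E_6$, let $A'$ consist of the leaves of two arms and the middle vertex of the third. No two vertices of $A'$ are neighbours. The only component of $S\setminus A'$ with more than one vertex has type $B_2$ for $\wt F_4$, type $A_3$ with marks $2,3,2$ for $\wt E_6$, and type $A_3$ with marks $3,4,3$ for $\wt E_7$. So these partitions are alternating. With long roots of squared length $2$, the pair $(|\nu|^2,|\nu'|^2)$ equals $(24,12)$ for $\wt F_4$ and $\wt E_6$, and $(48,24)$ for $\wt E_7$. Proportional vectors of the root lattice cannot have length ratio $\sqrt2$.
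\end{proof}

\section{$\wt E_8$ Euclidean group}
\label{sec:e8}

\begin{lemma}
\label{lem:e8}
In type $\wt E_8$, every periodic $u$-orbit is commutative.
\end{lemma}

\begin{proof}
Label the diagram as the path $1,2,3,4,5,6,a,b$ with a leaf $c$ attached to $6$. The marks are $n_i=i$ for $1\leq i\leq6$, and $n_a=4$, $n_b=2$, $n_c=3$. They satisfy $\sum_{r\sim s}n_r=2n_s$, where $r\sim s$ means that $r,s$ are neighbours. We can assume $u\neq0$. With $|\alpha_s|^2=2$, write $u_k=-\sum_s\xi_s(k)\alpha_s$ and
$$\lambda_s(k)=\langle\alpha_s,u_k\rangle=\sum_{r\sim s}\xi_r(k)-2\xi_s(k).$$
\emph{Reflecting at $s$} adds $\lambda_s$ to $\xi_s$. We choose $\xi(0)$ and let $\xi$ evolve by this rule. Step $k$, from $u_k$ to $u_{k+1}$, is a sequence of reflections at vertices $s\in T_k$ with $\lambda_s>0$. So the $\xi_s$ never decrease, and over a period they increase by $\theta n_s$ for some $\theta>0$.

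\smallskip
\noindent\textbf{Step 1: if $a\in T_k$, then $6\in T_{k-1}$.}

Suppose that $a\in T_k$ and $6\notin T_{k-1}$. By $(\dagger)$, we have $b\in T_{k-1}$ and $a\in T_{k-2}$. If $6\notin T_{k-2}$, then $\lambda_a(k)=\lambda_a(k-1)+\lambda_b(k-1)=\lambda_b(k-2)\leq0$, which is false. So $6\in T_{k-2}$, hence $6\notin T_{k-3}$, and the argument repeats. By periodicity, $6,a\in T_j$ for all $j\equiv k\pmod 2$.

For such $j$, by $(\dagger)$ the component of $T_j$ containing $6$ is $\{5,6,a\}$ or $\{6,a\}$. In the first case, step $j$ increases both $\xi_5$ and $\xi_a$ by $\lambda_5(j)+\lambda_6(j)+\lambda_a(j)$. In the second, it fixes $\xi_5$, increases $\xi_a$ by $\lambda_6(j)+\lambda_a(j)$, and gives $\lambda_6(j+1)=-\lambda_a(j)$. If $5\in T_{j+1}$, then both $j$ and $j+2$ are in the second case. As $6\notin T_{j+1}$, step $j+1$ then increases $\xi_5$ by at most
$$\lambda_6(j+2)-\lambda_6(j+1)=\lambda_6(j+2)+\lambda_a(j).$$
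Summing over a period, $\xi_5$ increases no more than $\xi_a$. This gives $5\theta\leq4\theta$, a contradiction.

\smallskip
\noindent\textbf{Step 2: enlarging the sets $T_k$.}

Let $I=\{1,\ldots,6\}$. A \emph{cover at time $k$} is a set $U\subseteq I$ that contains $T_k\cap I$ and is disjoint from $T_{k-1}$. Its \emph{defects} are the edges in $I$ with both or neither of their ends in $U$. Call a cover \emph{optimal} if it has the fewest defects among all covers at all times.

Let $U_k$ be an optimal cover at time $k$. Its components have at most two elements. Indeed, if $i-1,i,i+1\in U_k$, then $i\notin T_k$ by $(\dagger)$, and deleting $i$ would remove two defects. Call $i\in U_k\setminus T_k$ \emph{delayed} if it has a neighbour in $T_k\cap I$. Let $U_{k+1}$ consist of $I\setminus U_k$ and the delayed vertices.

This set is disjoint from $T_k$. To see that it is a cover at time $k+1$, let $i\in T_{k+1}\cap U_k$. Then $i\notin T_k$ and $i$ has a neighbour in $T_k$. If that neighbour were $a$ or $c$, then $i=6\in T_{k-1}$ by Step~1 or $(\dagger)$, contrary to $i\in U_k$. So $i$ is delayed, as required.

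The set $I\setminus U_k$ has the same defects as $U_k$. No two delayed vertices are neighbours. Adding one of them removes a defect and creates at most one, and it creates none if the vertex is $1$ or $6$. Hence $U_{k+1}$ is optimal, and neither $1$ nor $6$ is delayed. Iterating, we define $U_k$ for all large $k$, and $6$ belongs to exactly every second $U_k$.

Finally, add $b$ to $U_k$ if $6\in U_k$, and add $a,c$ otherwise. The added vertices are singleton components. By Step~1 and $(\dagger)$, we now have $T_k\subseteq U_k$ for all large $k$.

\smallskip
\noindent\textbf{Step 3: a monotone quantity.}

At time $k$, direct each edge with exactly one end in $U_k$ away from that end. The other edges are the defects $\{i,i+1\}$, and we direct them as $i+1\to i$. For any orientation, set
$$\Psi=\sum_{s\to r}(n_s\xi_r-n_r\xi_s).$$
(This linear form is familiar from representations of affine quivers.) It is unchanged when a multiple of $(n_s)$ is added to $\xi$. So it takes finitely many values along the orbit.

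The edges at a source $s$ contribute $n_s\lambda_s$ to $\Psi$. To \emph{flip} a source $s$ means to reflect at $s$ if $\lambda_s>0$, and in any case to reverse the edges at $s$. After the flip these edges contribute $n_s|\lambda_s|$, so $\Psi$ does not decrease. We pass from time $k$ to time $k+1$ by treating the components of $U_k$ independently. A singleton is a source, and we flip it. In a component $\{i,i+1\}$ the vertex $i+1$ is a source, and there are three cases.
\begin{itemize}
\item If $i+1\notin T_k$, flip $i+1$ and then $i$.
\item If $i+1\in T_k$ and $i\notin T_k$, flip $i+1$ only.
\item If $i,i+1\in T_k$, reflect at $i$ without changing the orientation, and then flip $i+1$ and $i$. Both flips involve reflections.
\end{itemize}
The reflections performed compose to $\bar w_{T_k}$. In the first and third cases we end with $i+1\to i$, and with all other edges at $i,i+1$ directed towards them. This is the orientation at time $k+1$, whether or not $i+1$ is delayed. In the second case $i$ is delayed, and we end with a source at $i$ and a sink at $i+1$, again as required. Edges with no end in $U_k$ remain defects.

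In the third case, the first reflection increases $\Psi$ by $(n_{i+1}-n_{i-1})\lambda_i=2\lambda_i>0$, where $n_0=0$. So this case occurs only finitely often. Thus $T_k$ is commutative for all large $k$, and by periodicity for all $k$.
\end{proof}

\section{$g$ and $gs$}
\label{sec:right}

The standard language of $W_J$ is part of that of $W$, and $W_J$ is isometrically embedded in $W$. So Proposition~\ref{prop:eucl} gives the `only if' part of Theorem~\ref{thm:main}. By Proposition~\ref{prop:eucl} and Lemma~\ref{lem:left}, the `if' part follows from:

\begin{prop}
\label{prop:main}
Suppose that each factor of $W$ is right-angled or Euclidean, and that each Euclidean $W_J$ is synchronous. Then the standard language satisfies (ii).
\end{prop}

The \emph{closure} of a set of walls is the smallest parabolic subgroup containing it. If $P=wW_Jw^{-1}$ is infinite and irreducible, then it has trivial centre, and its normaliser is $\wh P=w(W_J\times W_{J^\perp})w^{-1}$ \cite[Lem~2.1]{CM}. Proper parabolic subgroups of a Euclidean group are finite. To \emph{trim} a chain by $n$ is to delete its first $n$ and last $n$ walls. We use the following part of the Grid Lemma of Caprace and Przytycki.

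\begin{thm}[{\cite[Lem~2.8]{CM}}]
\label{thm:grid}
There is $N_1=N_1(W)$ with the following property. Let $A,B$ be chains of size greater than $2N_1+1$ such that each wall of $A$ crosses each wall of $B$. Then either $A\cup B$ lies in a Euclidean subgroup, or the chains obtained by trimming $A$ and $B$ by $N_1$ have commuting closures.
\end{thm}

We also need to control a single wall crossing a chain.

\begin{lemma}
\label{lem:single}
There is $N_0=N_0(W)$ with the following property. Let $H_1<\cdots<H_m$ lie in a parabolic subgroup $P$, and let a wall $L\notin P$ cross all $H_i$. Then $L$ commutes with $H_i$ for $N_0<i\leq m-N_0$.
\end{lemma}

\begin{proof}
Finite subgroups of $W$ have bounded order. So the inner products of roots of crossing walls take finitely many values, and we let $N_0$ be their number. Let $R$ be a residue with stabiliser $P$, and let $\alpha$ be the root of $L$ that is positive on $R$. Then all roots in $P\alpha$ are positive on $R$. Let $\beta_i$ be the root of $H_i$ with $\beta_i(\id)>0$. It suffices to show that $\langle\alpha,\beta_{i+1}\rangle<\langle\alpha,\beta_i\rangle$ unless both numbers vanish.

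The roots $\gamma_1=-\beta_i$ and $\gamma_2=\beta_{i+1}$ are both positive at some $x\in R$, and $\langle\gamma_1,\gamma_2\rangle\leq-1$ since $H_i<H_{i+1}$ \cite[\S2]{BH}. Let $p_j=\langle\alpha,\gamma_j\rangle$. If our assertion fails, then $p_1+p_2\geq0$ and, say, $p_1>0$. Reflecting $\alpha$ in $\gamma_1$ decreases $\alpha(x)$ by $2p_1\gamma_1(x)$. It replaces $(p_1,p_2)$ by $(-p_1,p_2')$ with $p_2'\geq p_2+2p_1\geq p_1$. So we can repeat this with $\gamma_2,\gamma_1,\ldots$, and the decrements stay bounded away from $0$. We reach a root in $P\alpha$ that is negative at $x$, a contradiction.
\end{proof}

\begin{cor}
\label{cor:grid}
For all sufficiently large $D$ the following holds. Let $A,B$ be chains of size at least $D$, not lying in a common Euclidean subgroup, such that each wall of $A$ crosses each wall of $B$. Then $A,B$ have subchains of size at least $2$ whose closures $P_A,P_B$ are infinite, irreducible and commute. Moreover, each wall crossing all of $A$ lies in $\wh P_A$, and each wall crossing all of $B$ lies in $\wh P_B$.
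\end{cor}

\begin{proof}
Trim $A$ by $N_1$, and then repeatedly by $N_0$. When the closure changes, its rank drops. So within $|S|$ rounds we find consecutive chains $A'\supset A''$ with the same closure $P_A$, and $|A''|\geq2$ if $D$ is large. Any two walls of $A''$ generate an infinite group, so $P_A$ is infinite and irreducible. A wall outside $P_A$ that crosses all of $A$ commutes with $A''$ by Lemma~\ref{lem:single}, and so it normalises $P_A$. Define $P_B$ in the same way, and apply Theorem~\ref{thm:grid}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $g$ and $s\in T(g)$, and let $x_i=\Pi^i(g)$ and $y_j=\Pi^j(gs)$. All these elements are $\preceq g$. By a \emph{pair} we mean $(x_i,y_j)$ or $(y_j,x_i)$. We verify the criterion of Lemma~\ref{lem:criterion}, with constants depending only on $W$. Let $\kappa(x,y)$ be the largest size of a chain in $E(x,y)$, so that $\kappa\leq e\leq M\kappa$.

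For a Euclidean subgroup $P=wW_Jw^{-1}$, let $R_P=wW_{J\cup J^\perp}$. We can take $w$ to be the shortest element of $R_P$. Define $\rho\colon W\to W_J$ so that $w\rho(x)$ is the projection of $x$ to $wW_J$. Then $e_P(x,y)=e(\rho x,\rho y)$ counts the walls of $P$ in $E(x,y)$. Suppose that both $x$ and $\Pi x$ lie in $R_P$, and write $x=wab$ with $a\in W_J$ and $b\in W_{J^\perp}$. Then $T(x)\subseteq J\cup J^\perp$, so $T(x)=T(a)\cup T(b)$. Therefore
\begin{equation*}
\rho(\Pi x)=\Pi(\rho x)\quad\text{whenever }x,\Pi x\in R_P.\tag{$\ddagger$}
\end{equation*}

\smallskip
\noindent\textbf{Step 1: there is $C_2$ with $\min\{e_P(x,y),e_P(y,x)\}\leq C_2$ for all pairs and all Euclidean subgroups $P$.}

Let $C_1=M(2N_0+2)$. We claim that if a wall $L$ separates both $z,z'\preceq g$ from $R_P$, then $d(\rho z,\rho z')\leq C_1$. Indeed, $L\notin\wh P$, and $L$ crosses each wall of $P$ separating $z$ from $z'$. If there were more than $C_1$ such walls, then by Lemma~\ref{lem:single} two comparable ones would commute with $L$. Their closure is $P$, so $L$ would normalise $P$. This proves the claim.

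If $z\preceq g$ lies outside $R_P$, then some wall separates it from $R_P$, and that wall does not separate $z$ from both $\id$ and $g$. So $\rho z$ is within $C_1$ of $\id$ or of $\rho g$. The indices $i$ for which $\rho x_i$ is farther than $C_1$ from both form an interval. On this interval $x_i\in R_P$, so by $(\ddagger)$ the elements $\rho x_i$ form a $\Pi$-orbit, which starts within $C_1+K$ of $\rho g$. Since $W_J$ is synchronous, every $\rho x_i$ is uniformly close to the set $\{\Pi^k(\rho g):k\geq0\}$. The same holds for every $\rho y_j$. That set is totally ordered by $\preceq$, which completes Step~1.

\smallskip

Fix $D>\max\{C_2,1\}$ as in Corollary~\ref{cor:grid}. Call a pair $(x,y)$ \emph{wide} if $\kappa(x,y)\geq D$ and $\kappa(y,x)\geq D$. For a wide pair, take any chains $A\subseteq E(x,y)$ and $B\subseteq E(y,x)$ of size at least $D$. By Remark~\ref{rem:cross} and Step~1, Corollary~\ref{cor:grid} applies, and
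$$E(x,y)\subseteq\wh P_B,\qquad E(y,x)\subseteq\wh P_A.$$
Let $F$ be the irreducible component of $\wh P_B$ containing $A$. It contains $P_A$, which commutes with $P_B$, so $F\neq P_B$. Hence $F$ is conjugate to a factor, and so it is right-angled or Euclidean. We use this notation in Steps~2 and~3. Fix $D'>\max\{MD,C_1\}$.

\smallskip
\noindent\textbf{Step 2: if $(x,y)$ is wide and $e_P(x,y)\geq D'$, then $x,y\in R_P$.}

Choose $A$ inside $P$, so that $P_A=P$. A right-angled group contains no Euclidean subgroup, so $F$ is Euclidean and equals $P$. Thus $\wh P_B\subseteq\wh P$, and all the walls separating $x$ from $y$ lie in $\wh P$. So a wall separating one of $x,y$ from $R_P$ would separate both. This contradicts the claim in Step~1.

\smallskip
\noindent\textbf{Step 3: let $(x,y)$ be wide, and let $A\subseteq E(x,y)$ be a chain of size at least $D$ lying in no Euclidean subgroup. If its largest wall $H$ is maximal in $N(x)$, then $H\notin N(\Pi x)$.}

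Here $F$ is right-angled. So each wall of $\wh P_B$ crossing $H$ commutes with $H$. Let $z\preceq x$ be a longest element such that $H$ lies in $N(z)$ and is adjacent to $z$. It suffices to show $z=x$. Otherwise, take $t\in S$ with $z\preceq zt\preceq x$. Let $L$ be the wall between $z$ and $zt$, and let $H$ be the wall between $z$ and $zr$, where $r\in S$. We do not have $L>H$, by maximality, or $L<H$, since $L\notin N(z)$. So $L$ crosses $H$. They do not commute, since otherwise $H$ would be adjacent to $zt$. Hence $L\notin\wh P_B$. In particular $L\notin E(x,y)$, and so $L\in N(y)$.

Both $H$ and $L$ now separate $z$ from $y$. Therefore so does every wall of the finite irreducible group $Z=zW_{\{r,t\}}z^{-1}$. This group is the closure of any two of its walls, and it has a third wall $L'$. If $L'\in E(z,y)\subseteq E(x,y)$, then $H,L'\in\wh P_B$, and so $Z\subseteq\wh P_B$. Otherwise $L,L'\in E(y,z)$. Since $A\subseteq E(z,y)$, both then cross all of $A$, and so $Z\subseteq\wh P_A$. As $H\in Z$ does not centralise $P_A$, this forces $Z\subseteq P_A\subseteq\wh P_B$. In both cases $L\in\wh P_B$, a contradiction.

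\smallskip
\noindent\textbf{Step 4: conclusion.}

It suffices to bound $\min\{\kappa(x,y),\kappa(y,x)\}$ over wide pairs. No pair involving $x_0$ or $y_0$ is wide. So, given a wide pair, we can decrease both indices simultaneously until it first ceases to be wide. After possibly interchanging its entries, the given pair is thus $(X_n,Y_n)$, where $(X_k,Y_k)=(\Pi^kX_0,\Pi^kY_0)$ is a wide pair for $1\leq k\leq n$, and $\kappa(X_0,Y_0)<D$. Each of $\kappa$ and $e_P$ grows by at most $K$ at each step.

We first find $C_3\geq D'$ with $e_P(X_k,Y_k)\leq C_3$ for all $k\leq n$ and all Euclidean subgroups $P$. Suppose that $e_P(X_k,Y_k)\geq D'$, and let $l$ be minimal such that this inequality holds at all indices in $[l,k]$. Since $e(X_0,Y_0)<MD$, we have $l\geq1$ and $e_P(X_l,Y_l)\leq D'+K$. By Step~1, we get $d(\rho X_l,\rho Y_l)\leq D'+K+C_2$. By Step~2 and $(\ddagger)$, we have $\rho X_k=\Pi^{k-l}(\rho X_l)$ and $\rho Y_k=\Pi^{k-l}(\rho Y_l)$. As $W_J$ is synchronous, this gives $C_3$.

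Now let $1\leq k<n$, and let $H_1<\cdots<H_m$ be a chain in $E(X_{k+1},Y_{k+1})$ with $m>C_3+1$. We have $H_2\notin N(Y_k)$, since otherwise $H_1,H_2\in E(Y_k,\Pi Y_k)$ would cross. So $A=\{H_2,\ldots,H_m\}$ lies in $E(X_k,Y_k)$, and by the choice of $C_3$ it lies in no Euclidean subgroup. Since $H_m\in N(\Pi X_k)$, Step~3 provides a wall $H_{m+1}>H_m$ in $N(X_k)$. It is not in $N(Y_k)$, and so $\kappa(X_k,Y_k)\geq m$. We have shown that
$$\kappa(X_{k+1},Y_{k+1})\leq\max\{\kappa(X_k,Y_k),\,C_3+1\}.$$
Hence $\kappa(X_n,Y_n)\leq\max\{D+K,C_3+1\}$.
\end{proof}

\section{Products}
\label{sec:products}

\begin{lemma}
\label{lem:product}
Let $W_1,W_2$ be infinite Coxeter groups. The standard language of $W_1\times W_2$ is biautomatic if and only if both are synchronous.
\end{lemma}

\begin{proof}
The map $\Pi$ acts coordinatewise. So a product of synchronous groups is synchronous, and Lemmas~\ref{lem:criterion} and~\ref{lem:left} apply. Conversely, let $C$ be an integer bound as in Lemma~\ref{lem:criterion}. Let $g,g'\in W_1$ be at distance $1$, let $j\geq0$ and $i=j+C+1$, and take $h\in W_2$ with $\Pi^ih\neq\id$. For $x=\Pi^i(g,h)$ and $y=\Pi^j(g',h)$ we have $e(y,x)>C$, and hence $e(x,y)\leq C$. Thus $e(\Pi^jg,\Pi^jg')\leq C+(C+1)K$. The same holds with $g,g'$ interchanged, so $W_1$ is synchronous. By symmetry, so is $W_2$.
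\end{proof}

Let $\Gamma$ be a finite simple graph without triangles, whose edges $st$ carry even labels $m_{st}$. Let $W_\Gamma$ be the Coxeter group with these labels, and with $m_{st}=\infty$ for non-adjacent $s\neq t$. Call $\Gamma$ \emph{balanced} if the alternating sum of the labels vanishes along every closed walk of even length.

\begin{lemma}
\label{lem:balanced}
$W_\Gamma$ is synchronous if and only if $\Gamma$ is balanced.
\end{lemma}

\begin{proof}
Every nonempty descent set is a vertex or an edge of $\Gamma$. Suppose that $T(x)=\{s,t\}$ and $m=m_{st}$. Consider the path from $x$ to $\Pi x$ labelled $s,t,\ldots,s,t$. If one of its vertices at distance at least $2$ from $\Pi x$ had a descent $r\neq s,t$, then so would the next vertex, and $r,s,t$ would span a triangle. Hence $\Pi^{m-2}(xs)=\Pi(x)t$.

Let $s_0\in T(g)$, and put $x_0=g$ and $y_0=gs_0$. Given $s_i\in T(x_i)$ and $y_i=x_is_i$, stop if $T(x_i)=\{s_i\}$. Otherwise let $T(x_i)=\{s_i,s_{i+1}\}$, with label $m_i$, and put
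$$x_{i+1}=\Pi^{m_i-2}(y_i),\qquad y_{i+1}=\Pi(x_i).$$
By the first paragraph, $s_{i+1}\in T(x_{i+1})$ and $y_{i+1}=x_{i+1}s_{i+1}$. We obtain a walk $s_0,\ldots,s_n$ in $\Gamma$, at the end of which $\Pi(x_n)=y_n$. One of $x_i,y_i$ is an iterate of $g$ under $\Pi$, and the other is an iterate of $gs_0$. Let $\delta_i$ be the number of iterations leading to $x_i$ minus the number leading to $y_i$. Then $\delta_0=0$ and $\delta_{i+1}=m_i-3-\delta_i$, so
$$|\delta_i|=\Big|\sum_{j<i}(-1)^j(m_j-3)\Big|.$$
If $\Gamma$ is balanced, then deleting closed subwalks of even length shows that the $\delta_i$ are uniformly bounded. Hence so is $d(\Pi^k(g),\Pi^k(gs_0))$.

Conversely, every walk $s_0,\ldots,s_n$ without backtracking arises in this way. Set $x_n=s_n$ and $x_i=x_{i+1}s_{i+1}w_{\{s_i,s_{i+1}\}}$. Inductively, $x_{i+1}s_{i+1}$ is trivial or has the descent $s_{i+2}$, which is neither equal nor adjacent to $s_i$. So it has no descent in $\{s_i,s_{i+1}\}$, and $T(x_i)=\{s_i,s_{i+1}\}$. The numbers of iterations taking $x_0$ and $x_0s_0$ to $\id$ differ by $|\delta_n+1|$, so at some time their iterates are at least that far apart. If $\Gamma$ is not balanced, take a closed walk of even length with nonzero alternating sum. Cyclically removing backtracks preserves these properties, and repeating the resulting walk makes $|\delta_n|$ arbitrarily large.
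\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Part (a) follows from Lemmas~\ref{lem:product} and~\ref{lem:balanced}, applied to a $4$-cycle and to two isolated vertices.

For (b), let $\Gamma$ be the wedge at a vertex $o$ of cycles $Z_0,Z_1,Z_2$ of lengths $6,5,5$. Label by $4$ the edge $rt$ of $Z_2$ opposite to $o$, and label all other edges by $2$. For $i=1,2$ let $\Gamma_i=Z_0\cup Z_i$. The graph $\Gamma_2$ is balanced, since its labels have the form $m_{pq}=f(p)+f(q)$, where $f$ is $2$ at even distance from $o$ and $0$ elsewhere. Form $W$ from $W_\Gamma$ by adding generators $c_i,c_i'$ commuting with the vertices of $\Gamma_i$, for $i=1,2$, with all other new labels $\infty$.

In this group, as in those of part (a), a subset of $S$ without infinite labels has at most three elements and generates a finite group. This gives the last assertion of the theorem. A product $W_I\times W_{I'}$ of infinite groups is right-angled unless, say, $r,t\in I$. In that case $I'=\{c_2,c_2'\}$ and $I\subseteq\Gamma_2$. So its standard language is biautomatic by Theorem~\ref{thm:main}, or by Lemmas~\ref{lem:product} and~\ref{lem:balanced}.

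Suppose that $W$ satisfies the criterion of Lemma~\ref{lem:criterion} with an integer bound $C$. Let $g,g'\in W_\Gamma$ be the adjacent elements built in the proof of Lemma~\ref{lem:balanced} from the walk $(Z_1Z_0^pZ_2Z_0^p)^q$. Put $g_k=\Pi^kg$ and $g_k'=\Pi^kg'$. The final $\delta_n$ is $\pm2q$, so $d(g_k,g_k')\geq2q-1$ for some $k$. All $|\delta_i|$ are bounded in terms of $q$ alone. So for each $k$, the elements $w(g_k)$, $w(g'_k)$ and $g_{k+1}^{-1}g'_{k+1}$ involve only generators from a subwalk of length bounded in terms of $q$. For $p$ large, that subwalk lies in $\Gamma_1$ or in $\Gamma_2$. We can therefore choose new generators $z_k$ commuting with that subwalk, with $z_k\neq z_{k-1}$.

Fix $l>\ell(g)+C+1$, set $G_l=G_l'=\id$, and for $k<l$ let
$$G_k=G_{k+1}z_kw(g_k),\qquad G_k'=G'_{k+1}z_kw(g_k'),\qquad h_k=z_{l-1}\cdots z_k.$$
By downward induction $G_k^{-1}G_k'=g_k^{-1}g_k'$, so $G_0,G_0'$ are adjacent. The quotient map $W\to W_\Gamma\times\langle c_1,c_1',c_2,c_2'\rangle$ does not increase distances, and it sends $G_k$ to $(g_k,h_k)$. Hence $\ell(G_k)=\ell(g_k)+\ell(h_k)$ and $T(G_k)\subseteq T(g_k)\cup\{z_k\}$. Equality holds since $z_k$ commutes with $T(g_k)$. Thus $G_k=\Pi^kG_0$, and likewise $G_k'=\Pi^kG_0'$.

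The quotient map preserves the lengths of these elements, so it does not increase the values of $e$ on them. Therefore the iterates of $(g,h_0)$ and $(g',h_0)$ also satisfy the bound $C$. The proof of Lemma~\ref{lem:product} now bounds $d(g_k,g_k')$ independently of $q$, which is a contradiction.
\end{proof}

\end{document}
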